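\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nD}{\mathbb D}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bounded perturbations of roots]%
{Bounded Perturbations of Roots of Polynomials: \\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a non-zero linear operator on the complex polynomials of
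degree at most $n$. \'{C}urgus and Mascioni showed that $T$ displaces
roots by a bounded amount, in any of several senses, exactly when it
is an invertible polynomial in the differentiation operator. We give
a short, self-contained proof of their theorem. For the necessity we
conjugate $T$ by a shift, take the leading coefficient with respect
to the shift parameter, and compute its trace. For the sufficiency we
prove the required form of Grace's theorem and deform $T$ to a
multiple of the identity. The deformation also lowers the known bound
for the ratio of the Fr\'{e}chet and Hausdorff displacement constants
from $e\,n^3\ln n$ to $2n-1$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fix an integer $n\geq1$. Let $\cP_n$ be the space of complex
polynomials of degree at most $n$, and let $D$ be differentiation on
$\cP_n$. Which linear operators $T:\cP_n\to\cP_n$ keep the roots of
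$Tf$ within a fixed distance of the roots of $f$, for every $f$?

The model is the shift $\bigl(S(w)f\bigr)(z):=f(z+w)$, $w\in\nC$,
which subtracts $w$ from each root. Taylor's formula gives
\begin{equation} \label{eqS}
S(w)=\sum_{k=0}^n \frac{w^k}{k!}\,D^k .
\end{equation}
\'{C}urgus and Mascioni \cite[Theorem~11.1]{CM} found that this
example is typical. In outline, they proved that for $T\neq0$ the
following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item \label{sA}
The distance from the roots of $f$ to the roots of $Tf$ is bounded
independently of $f$.
\item \label{sB}
$T=a_0I+a_1D+\cdots+a_nD^n$ with $a_0\neq0$.
\end{enumerate}
Four distances are allowed in (\ref{sA}). The weakest asks for just
one close pair of roots, and the strongest, the Fr\'{e}chet distance,
asks for a complete matching. Another equivalent condition is that
$T$ obeys a version of Grace's theorem. Our purpose is to give a
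simpler proof of the whole result, which is stated in full as
Theorem~\ref{tmain}.

The only earlier proof of the whole result that we know is the one in
\cite{CM}; the sequel \cite{CM3} quotes it. In \cite[Section~6]{CM},
(\ref{sB}) is derived from (\ref{sA}) by first using growth estimates
to make the matrix of $T$ triangular with constant diagonal, and then
finding the other entries by induction and binomial expansions. We
replace both stages by one observation. The operator $S(w)TS(-w)$ is
a polynomial in $w$. Its leading coefficient inherits the bound in
(\ref{sA}) and commutes with all shifts, and this forces it to have
non-zero trace. But the trace of $S(w)TS(-w)$ does not depend on $w$,
so the polynomial is constant. Passing to a leading coefficient is a
standard way to find a fixed point of a unipotent group action. We
have not seen it applied to this problem.

The implication from (\ref{sB}) to (\ref{sA}) is older. For the
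Fr\'{e}chet distance it was proved, without an explicit constant, by
Tulovsky \cite{T}; here we rely on the account in \cite{CM}. The
proof in \cite{CM} quotes Grace's theorem \cite{G} and transfers it
to operators by means of two convolution products. It then factors
$T$ into first order operators and applies to each factor a theorem
of Takagi \cite[Corollary~5.4.1(iii)]{RS}. We prove the operator form
of Grace's theorem directly. The mechanism is the classical one,
repeated use of Laguerre's theorem on polar derivatives (see
\cite{Sz} and \cite[Chapter~3]{RS}), and we claim no novelty for it.
The matching then comes from Ostrowski's continuity argument
\cite{O}, applied once to a suitable path of operators. Apart from
linear algebra, the proof of Theorem~\ref{tmain} takes for granted
only the fundamental theorem of algebra, the continuity of roots, and
the fact that M\"{o}bius maps preserve circles.

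The article has eight short sections. Section~\ref{salg} describes
the operators in (\ref{sB}), and Section~\ref{sgrace} proves Grace's
theorem for them. Section~\ref{sconv} contains the trace argument.
The distances are not needed until Section~\ref{sdist}, and they are
estimated in Section~\ref{sest}. The main theorem is assembled in
Section~\ref{smain}, and Section~\ref{sex} gives two examples.

Our notation follows \cite{CM}. We write $\cL(\cP_n)$ for the algebra
of linear operators on $\cP_n$, and $\phi_k(z):=z^k/k!$. For $f\neq0$,
$Z(f)$ is the set of roots of $f$, taken with multiplicities when the
Fr\'{e}chet distance is involved. We put $Z(0):=\nC$. The closed disk
with center $w$ and radius $r$ is $\nD(w,r)$, and
$A+B:=\{u+v:u\in A,\,v\in B\}$. A \emph{circular domain} is a disk, a
half-plane or the complement of a disk, either open or closed.

\section{The algebra $\cD(\cP_n)$} \label{salg}

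Let $\cD(\cP_n)$ be the span of $I,D,\ldots,D^n$ in $\cL(\cP_n)$. The
following fact is well known.

\begin{proposition} \label{pcomm}
An operator $T\in\cL(\cP_n)$ belongs to $\cD(\cP_n)$ if and only if
it commutes with $D$, and if and only if it commutes with every shift.
\end{proposition}

\begin{proof}
Members of $\cD(\cP_n)$ commute with $D$. By \eqref{eqS}, an operator
commuting with $D$ commutes with every shift. If $T$ commutes with
every shift, then the expansion $S(w)f=\sum_k f^{(k)}(w)\phi_k$ gives
\[
(Tf)(w)=\bigl(TS(w)f\bigr)(0)=\sum_{k=0}^n (T\phi_k)(0)\,f^{(k)}(w),
\]
so $T\in\cD(\cP_n)$.
\end{proof}

For $T=a_0I+\cdots+a_nD^n$ we have
\begin{equation} \label{eqphi}
T\phi_k=a_0\phi_k+a_1\phi_{k-1}+\cdots+a_k\phi_0,
\qquad k=0,\ldots,n.
\end{equation}
Thus $\tr T=(n+1)a_0$, and $T\phi_n=0$ only if $T=0$. Moreover, $T$
is invertible exactly when $a_0\neq0$, and in that case it preserves
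degrees.

\section{Grace's theorem} \label{sgrace}

We first prove Grace's theorem in a form that concerns linear
functionals. Making the hypothesis for all degrees at once spares us
a discussion of roots at infinity.

\begin{lemma} \label{lgrace}
Let $\Omega$ be a circular domain and let $\lambda$ be a linear
functional on $\cP_m$, $m\geq0$. Suppose that
$\lambda\bigl((z+x)^k\bigr)\neq0$ for all $x\in\nC\setminus\Omega$
and $k=0,\ldots,m$. Then
\[
\lambda\bigl((z+c_1)\cdots(z+c_m)\bigr)\neq0
\quad\text{for all}\quad c_1,\ldots,c_m\in\nC\setminus\Omega .
\]
\end{lemma}

\begin{proof}
The case $k=0$ of the hypothesis says that $\lambda(1)\neq0$, which
settles $m=0$. Let $m\geq1$ and $c:=c_m$. By induction it suffices to
check the hypothesis for the functional
$h\mapsto\lambda\bigl((z+c)h\bigr)$ on $\cP_{m-1}$.

Let $1\leq k\leq m$. The polynomial
$g(x):=\lambda\bigl((z+x)^k\bigr)$ has leading term $\lambda(1)x^k$,
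so it has $k$ roots $r_1,\ldots,r_k$, all in $\Omega$. For
$x\notin\Omega$, writing $z+c=(z+x)+(c-x)$ gives
\[
\lambda\bigl((z+c)(z+x)^{k-1}\bigr)
 = g(x)+\frac{c-x}{k}\,g'(x)
 = g(x)\cdot\frac1k\sum_{j=1}^k\frac{c-r_j}{x-r_j}.
\]
We must show that the last average is not $0$. If $x=c$, it equals
$1$. Otherwise, view $\Omega$ as the finite part of an open or closed
disk on the Riemann sphere. This disk contains neither $c$ nor $x$,
so the M\"{o}bius map $r\mapsto(c-r)/(x-r)$ takes it onto a spherical
disk containing neither $0$ nor $\infty$. The image is therefore a
disk or a half-plane in $\nC\setminus\{0\}$. Being convex, it
contains the average.
\end{proof}

\begin{definition}[{\cite[Section~5]{CM}}] \label{dgrace}
We call $T\in\cL(\cP_n)$ a \emph{Grace operator} if some finite set
$A\subset\nC$ has the following property: whenever a circular domain
$\Omega$ contains $A$,
\begin{equation} \label{eqgrace}
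Z(Tf)\subset Z(f)+\Omega, \qquad f\in\cP_n\setminus\{0\}.
\end{equation}
\end{definition}

\begin{theorem} \label{tgrace}
Every invertible $T\in\cD(\cP_n)$ is a Grace operator, with
$A=A_T:=Z(T\phi_1)\cup\cdots\cup Z(T\phi_n)$.
\end{theorem}

\begin{proof}
Let $\Omega\supset A_T$ be a circular domain, and put
$\lambda(h):=(Th)(0)$. Since $T$ commutes with shifts,
$\lambda\bigl(S(x)h\bigr)=(Th)(x)$. In particular,
$\lambda\bigl((z+x)^k\bigr)=k!\,(T\phi_k)(x)\neq0$ for $x\notin\Omega$
and $k=0,\ldots,n$. Let $f(z)=b\prod_{j=1}^m(z-u_j)$ with $b\neq0$,
and let $v\notin Z(f)+\Omega$. Then no $v-u_j$ lies in $\Omega$, and
Lemma~\ref{lgrace} gives
\[
(Tf)(v)=b\,\lambda\Bigl(\,\prod_{j=1}^m(z+v-u_j)\Bigr)\neq0.
\qedhere
\]
\end{proof}

\section{The key step towards the main result} \label{sconv}

Consider the following condition on $T\in\cL(\cP_n)$ and $C>0$:
\begin{equation} \label{eqclose}
Z(Tf)\cap\bigl(Z(f)+\nD(0,C)\bigr)\neq\emptyset
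\quad\text{for every non-constant } f\in\cP_n .
\end{equation}
It says that some root of $Tf$ is within $C$ of some root of $f$. The
possibility $Tf=0$ is allowed.

\begin{theorem} \label{tconv}
If $T\neq0$ satisfies \eqref{eqclose}, then $T$ is an invertible
operator in $\cD(\cP_n)$.
\end{theorem}

\begin{proof}
By \eqref{eqS}, $T_w:=S(w)\,T\,S(-w)$ is a polynomial in $w$ with
coefficients in $\cL(\cP_n)$. It is not zero, since $T_0=T$. Let $m$
be its degree and $L\neq0$ its leading coefficient, so that
\[
L=\lim_{w\to\infty}w^{-m}\,T_w .
\]

First, $L$ satisfies \eqref{eqclose}. Indeed, let $f$ be
non-constant. Applying \eqref{eqclose} to $S(-w)f$ and shifting back,
we see that $T_wf$ vanishes at a point $v_w$ of the compact set
$Z(f)+\nD(0,C)$. Along some sequence $w\to\infty$ the points $v_w$
converge to a point $v$ of this set, and then $(Lf)(v)=0$.

Second, for each $\alpha\in\nC$,
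\[
S(\alpha)\,L\,S(-\alpha)=\lim_{w\to\infty}w^{-m}\,T_{w+\alpha}=L .
\]
Hence $L=a_0I+\cdots+a_nD^n$ by Proposition~\ref{pcomm}.

Third, $a_0\neq0$. Otherwise $L(z^n-R^n)=n!\,L\phi_n$ for all $R>0$.
By \eqref{eqclose} for $L$, the non-zero polynomial $L\phi_n$ would
then have a root of modulus at least $R-C$ for every $R$, which is
impossible.

Finally, $T_w$ is similar to $T$, so
\[
0\neq(n+1)a_0=\tr L=\lim_{w\to\infty}w^{-m}\tr T .
\]
Therefore $m=0$, and $T=L$.
\end{proof}

\section{Distances} \label{sdist}

We recall the definitions of \cite[Section~8]{CM}. For non-empty
finite sets $A,B\subset\nC$, let
\begin{gather*}
d_m(A,B):=\min_{v\in B}\,\min_{u\in A}|u-v|, \qquad
d_h(A,B):=\max_{v\in B}\,\min_{u\in A}|u-v|, \\
d_H(A,B):=\max\bigl\{d_h(A,B),\,d_h(B,A)\bigr\}.
\end{gather*}
To accommodate constant polynomials, all three distances are
$+\infty$ if exactly one of the sets is empty. They are $0$ if both
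sets are empty, or if one is $\nC$ and the other is non-empty. The
Fr\'{e}chet distance of two multisets of the same size is
\[
d_F\bigl(\{u_1,\ldots,u_k\},\{v_1,\ldots,v_k\}\bigr)
 :=\min_{\sigma}\,\max_{j}\,|u_j-v_{\sigma(j)}|,
\]
where $\sigma$ ranges over the permutations of $\{1,\ldots,k\}$.

The numbers $K_m(T)$, $K_h(T)$ and $K_H(T)$ are the suprema of
$d\bigl(Z(f),Z(Tf)\bigr)$ over $f\in\cP_n$, for $d=d_m$, $d_h$ and
$d_H$ respectively. If $T$ preserves degrees, $K_F(T)$ is the
corresponding supremum for $d_F$ over non-constant $f$. Directly from
the definitions,
\begin{equation} \label{eqchain}
K_m(T)\leq K_h(T)\leq K_H(T)\leq K_F(T),
\end{equation}
the last inequality holding whenever $K_F(T)$ is defined.

\section{Estimates} \label{sest}

We use the continuity of roots in this form: on the polynomials of a
fixed positive degree, the map $f\mapsto Z(f)$ is continuous with
respect to $d_F$; see, for instance, \cite{CM2}. The counting of
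roots in components below goes back to \cite{O}, and it also appears,
for first order operators, in \cite[Section~10]{CM}.

\begin{theorem} \label{tmatch}
Let $T\in\cD(\cP_n)$ be invertible, and let $r>0$ be such that
$A_T\subset\nD(0,r)$. Then $K_F(T)\leq(2n-1)r$.
\end{theorem}

\begin{proof}
Write $T=\sum_j a_jD^j$ and put $V_t:=\sum_j a_jt^jD^j$ for
$0\leq t\leq1$. These operators preserve degrees, and they join
$V_0=a_0I$ to $V_1=T$. For $t>0$, \eqref{eqphi} gives
$(V_t\phi_k)(z)=t^k(T\phi_k)(z/t)$, so $A_{V_t}\subset\nD(0,r)$.

Let $f$ be non-constant. By Theorem~\ref{tgrace}, the roots of $V_tf$
stay in $U:=Z(f)+\nD(0,r)$ for all $t\in[0,1]$. The components of $U$
are finitely many disjoint compact sets, so by continuity the number
of roots in each of them does not depend on $t$. We can therefore
pair the roots of $f$ with those of $Tf$ so that paired roots $u$ and
$v$ lie in the same component. There is then a chain of at most $n$
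disks of radius $r$, each meeting the next, such that the first is
centered at $u$ and the last contains $v$. Hence
$|u-v|\leq2(n-1)r+r$.
\end{proof}

The next corollary is not needed for the main theorem. Its first
assertion is \cite[Theorem~9.1]{CM}. For $n\geq2$ its second
assertion improves the bound $K_F(T)\leq(e\,n^3\ln n)K_H(T)$ of
\cite[Section~10]{CM}.

\begin{corollary}
Let $T\in\cD(\cP_n)$ be invertible, and let $\varrho$ be the largest
modulus of a root of $T\phi_n$. Then $K_h(T)=\varrho$ and
\[
K_F(T)\leq(2n-1)K_h(T)\leq(2n-1)K_H(T).
\]
\end{corollary}

\begin{proof}
By the Gauss--Lucas theorem, a disk containing the roots of a
non-constant polynomial contains the roots of its derivative. As
$T\phi_k=D^{n-k}T\phi_n$, we get $A_T\subset\nD(0,r)$ for each
$r>\varrho$. Theorems~\ref{tgrace} and~\ref{tmatch} now give
$K_h(T)\leq\varrho$ and $K_F(T)\leq(2n-1)\varrho$. The choice
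$f=\phi_n$ shows that $K_h(T)\geq\varrho$.
\end{proof}

\section{The main theorem} \label{smain}

\begin{theorem}[\'{C}urgus and Mascioni] \label{tmain}
For a non-zero $T\in\cL(\cP_n)$, each of the following conditions
implies all the others.
\begin{enumerate}[{\rm (a)}]
\item \label{ma}
$T$ is an invertible operator in $\cD(\cP_n)$.
\item \label{mb}
$T$ is a Grace operator.
\item \label{mc}
$K_h(T)<+\infty$.
\item \label{md}
$K_m(T)<+\infty$.
\item \label{me}
$T$ is invertible and commutes with $D$.
\item \label{mf}
$K_H(T)<+\infty$.
\item \label{mg}
$T$ preserves degrees and $K_F(T)<+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pcomm} gives (\ref{ma})$\Leftrightarrow$(\ref{me}).
Theorem~\ref{tgrace} gives (\ref{ma})$\Rightarrow$(\ref{mb}), and
\eqref{eqphi} with Theorem~\ref{tmatch} gives
(\ref{ma})$\Rightarrow$(\ref{mg}). The implications
(\ref{mg})$\Rightarrow$(\ref{mf})$\Rightarrow$(\ref{mc})$\Rightarrow$(\ref{md})
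follow from \eqref{eqchain}. If (\ref{md}) holds, then so does
\eqref{eqclose} for any $C>K_m(T)$, and Theorem~\ref{tconv} yields
(\ref{ma}).

It remains to prove (\ref{mb})$\Rightarrow$(\ref{mc}). Apply
\eqref{eqgrace} with a disk $\Omega=\nD(0,r)$ containing $A$. For
$f\neq0$ the set $Z(Tf)$ is bounded, so $T$ is injective. For a
non-zero constant $f$ it is empty, so $T\cP_0=\cP_0$. By injectivity,
$Tf$ is non-constant whenever $f$ is. Thus \eqref{eqgrace} gives
$K_h(T)\leq r$.
\end{proof}

\begin{remark} \label{rfirst}
A preliminary version of the theorem, \cite[Theorem~7.3]{CM}, lists
(\ref{ma}), (\ref{mb}), (\ref{me}), condition \eqref{eqclose} for
some $C$, and the existence of $C>0$ with
\begin{equation} \label{eqincl}
Z(Tf)\subset Z(f)+\nD(0,C)
\quad\text{for every non-constant } f\in\cP_n .
\end{equation}
We have dealt with the first four, and (\ref{mb}) implies
\eqref{eqincl}. If \eqref{eqincl} is understood to include
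$Z(Tf)\neq\emptyset$, it implies \eqref{eqclose}. Read literally, it
implies \eqref{eqclose} unless $n=1$ and $T$ is a multiple of $D$.

To see this, note that \eqref{eqincl} forces $\ker T\subset\cP_0$.
Also, $T\phi_0$ is constant. Otherwise, by Hurwitz's theorem,
$T(\phi_0+\varepsilon\phi_1)$ would have a root that stays bounded as
$\varepsilon\to0$, while the root of $\phi_0+\varepsilon\phi_1$ is
$-1/\varepsilon$. If $T\phi_0\neq0$, then $T$ is injective and
$T\cP_0=\cP_0$. So $Tf$ is non-constant whenever $f$ is, and
\eqref{eqclose} follows. If $T\phi_0=0$, apply \eqref{eqincl} to
$f-c$ and let $c\to\infty$ to get $Z(Tf)=\emptyset$ for all
non-constant $f$. Then $T$ has both kernel and range equal to
$\cP_0$, so $n=1$ and $T$ is a multiple of $D$.
\end{remark}

\section{Examples} \label{sex}

\begin{example}
The reflection $(Tf)(z)=f(-z)$ shows how the proof of
Theorem~\ref{tconv} detects an operator that fails \eqref{eqclose}.
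Here $(T_wf)(z)=f(-z-2w)$, so $m=n$ and $L=(-2)^nD^n/n!$. This
operator has trace $0$. It sends each polynomial of degree $n$ to a
non-zero constant, so it violates \eqref{eqclose} for every $C$.
Hence so does $T$.
\end{example}

\begin{example}
The exception in Remark~\ref{rfirst} does occur. On $\cP_1$ the
operator $D$ sends non-constant polynomials to non-zero constants, so
it satisfies \eqref{eqincl} vacuously, although it is not invertible.
Theorem~\ref{tmain} is unaffected, because
$K_m(D)=K_h(D)=+\infty$.
\end{example}

\end{document}
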